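# On Harmonic Cohomology and Superconformal Multiplets in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Borel–Weil construction of short superconformal multiplets on $(N,p,q)$ analytic superspace is extended to a theorem of Bott type. It holds for all $N,p,q$, for arbitrary integral harmonic charges and in every cohomological degree. Each bundle is encoded by two intervals and a finite set of integers. After an explicit reduction, the cohomology is shown to be infinite-dimensional in at most one degree. It is off-shell, massless, finite-dimensional or zero according as the intervals share no, one, two or more points, and the massless multiplets are irreducible. The first-order actions built from these bundles are classified. For $p=q$ only the hypermultiplet and $N=3$ Yang–Mills actions have a unitary spectrum, while $(4,1,3)$ superspace carries a Chern–Simons action for $N=4$ self-dual Yang–Mills theory.

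## 1 Introduction

The unitary representations of $SU(2,2|N)$ have been known for a long time [1], and harmonic superspace [2,3,4] gives the short ones a particularly economical description. Heslop and Howe [5] obtained them by parabolic induction, as holomorphic sections of homogeneous bundles on $(N,p,q)$ analytic superspace, and observed that one multiplet generally has several such realisations. Related constructions are given in [6]. Heslop [7] extended the method to all unitary representations by allowing superindices. These papers deal with dominant weights and with cohomology in degree zero.

Higher cohomology is nevertheless needed in field theory. The $N=2$ and $N=3$ Yang–Mills prepotentials [2,3] are $(0,1)$-forms on the internal manifold [8,9], and the $N=4$ conformal supergravity prepotential of [4] can be regarded as a form of top degree. To our knowledge only individual examples of this kind have been treated.

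For compact flag supermanifolds there is a considerable literature on analogues of Bott's theorem [10], including generic weights [11], geometric induction [12,13] and Schur functors on super Grassmannians [14]. The cohomology there is finite-dimensional. Analytic superspace is an open subset of such a space, and its cohomology consists of fields on spacetime.

In this paper we treat all the bundles of [5], with no dominance condition, in all degrees. Each bundle reduces to at most four bundles of a special kind. For these we find exactly which groups are non-zero, their massive or massless states, and whether their components are constrained or have gauge invariances. We prove irreducibility for all the massless multiplets and for the off-shell ones with $A>C$, in the notation introduced below. We do not treat superindices. Nor do we determine the full composition series when $A<C$, or the finite-dimensional composition factors when a bundle reduces to more than one piece.

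Several of the tools are borrowed. Projective fibrations are used as in [11,12], and the notation for characters follows [15]. Free resolutions and Koszul complexes play a similar rôle in [14] and in the pure spinor formalism [16].

Section 2 contains the definitions and the reduction rule. The main theorem is stated in section 3 and proved there and in section 4, which deals with massless multiplets. In section 5 we return to the short representations, and in section 6 we discuss actions.

## 2 Preliminaries

### 2.1 Analytic superspace

Let $p,q\ge1$ and $r=N-p-q\ge0$. The case in which $p$ or $q$ vanishes is covered in section 5. Analytic superspace is the part of the flag supermanifold $\mathbb F_{2|p,2|N-q}(4|N)$ which lies over complex Minkowski space. Its body is $\mathbb C^4\times F$, with $F=\mathbb F_{p,N-q}(N)$, and its Levi group is $GL(2|p)\times GL(r)\times GL(2|q)$.

On $F$ the trivial bundle $V=\mathbb C^N$ has a filtration with a quotient $\mathcal A$ of rank $p$, a middle factor $\mathcal B$ of rank $r$ and a subbundle $\mathcal C$ of rank $q$. A superfield is G-analytic if it is annihilated by the components of $D_{\alpha i}$ along $\mathcal A$ and of $\bar D^i_{\dot\alpha}$ along $\mathcal C^*$.

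As in [5], we consider irreducible homogeneous bundles $E$ on which the two supergroup factors act by powers of their Berezinians. Such a bundle is fixed by an integral $\mathfrak{gl}(N)$ weight with
$$\lambda_1=\dots=\lambda_p,\qquad \lambda_{p+1}\ge\dots\ge\lambda_{N-q},\qquad \lambda_{N-q+1}=\dots=\lambda_N .$$
We impose no inequalities between the three groups. The Dynkin labels are $a_i=\lambda_i-\lambda_{i+1}$, and the dilation weight is $L=\lambda_1-\lambda_N$. Overall Grassmann parities will be ignored.

We call $\ell_i=\lambda_i-i$ the *entries* of $\lambda$. Bott's theorem [10] says that an irreducible bundle on $F$ has no cohomology if two entries coincide. Otherwise it has cohomology in one degree only, the number of *inversions* $i<j$, $\ell_i<\ell_j$, and this cohomology is the irreducible representation with the same set of entries. Applied along the extra internal fibres, the theorem reduces the generalised $(N,p,q)$ spaces of [5] to the present ones.

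The *diagram* of $E$ is the triple
$$A=\{\ell_i-1\}_{i\le p},\qquad B=\{\ell_i\}_{p<i\le N-q},\qquad C=\{\ell_i+1\}_{i>N-q}. \tag{1}$$
Here $A$ and $C$ are intervals, $B$ is an arbitrary set of $r$ integers, and
$$L=\min A-\max C+1-r. \tag{2}$$
A common translation does not change the bundle as an $SL(4|N)$ bundle. *Conjugation*, $(A,B,C)\mapsto(-C,-B,-A)$, comes from the automorphism which exchanges $D$ and $\bar D$, so every statement about $A$ has a counterpart for $C$. A *run* of $B$ is a maximal set of consecutive points of $B$.

### 2.2 Component fields

We write $H^i(A,B,C)$ for the sheaf cohomology of $E$ on analytic superspace. It is the $\bar\partial$-cohomology of G-analytic $(0,i)$-forms on $F$ which are polynomial in $x$, and it is a $\mathfrak{gl}(4|N)$-module.

In analytic coordinates $\bar\partial=\bar\partial_0+\bar\partial_1$. The first term preserves the Grassmann degree. The second raises it by two and is linear in $P=\partial/\partial x$. Hodge theory for $\bar\partial_0$ eliminates all but finitely many component fields, and the elimination terminates because the Grassmann degree is bounded. What remains is a finite complex $K$ of constant-coefficient differential operators with no algebraic terms.

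We regard $K$ as a minimal complex of free graded modules over $S=\mathbb C[P]$. Let $M_i$ be the homology of the dual complex, whose terms we denote by $K_i$. Then $H^i$ is the graded dual of $M_i$, and $M_i$ is a superconformal module of finite length. For smooth fields on $\mathbb R^4$ the cohomology is $\mathrm{Hom}_S(M_i,C^\infty)$, by the Ehrenpreis–Malgrange–Palamodov theorem [17], so nothing is lost by using polynomials.

The support of a non-zero $M_i$ is all of momentum space, the null cone or the origin. We call $H^i$ *off-shell*, *massless* or *finite-dimensional* accordingly.

The G-analytic plane waves of complex momentum $k$ form a holomorphic vector bundle $\mathcal V_k$ on $F$, and setting $P=k$ in $K$ computes $H^*(F,\mathcal V_k)$. Near $k$, the complex is therefore equivalent to one confined to the degrees in which $\mathcal V_k$ has cohomology.

We shall use the acyclicity lemma [18] in the following form. If a graded complex of finite free $S$-modules has length at most four, and its homology is finite-dimensional except possibly at the last term, then it is exact except at the last term.

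### 2.3 Reduction of diagrams

A diagram is *reduced* if $B$ does not meet $A\cup C$. Let $A^-$ and $A^+$ be the intervals obtained by extending $A$ by one point downwards and upwards.

**Proposition.** *Let $b\in A\cap B$, let $B'=B\setminus\{b\}$, and let $j$ be the number of points of $B$ above $b$. There is an exact sequence*
$$\cdots\to H^{i+j}(A^-,B',C)\to H^i(A,B,C)\to H^{i+j-p}(A^+,B',C)\to H^{i+j+1}(A^-,B',C)\to\cdots \tag{3}$$
*in which the $A^-$ terms are present only if $b=\min A$, and the $A^+$ terms only if $b=\max A$.*

To see this, add a step of dimension $2|p+1$ to the flag and take the bundle which has $b$ as its $(p+1)$th entry. By Bott's theorem along $\mathbb P^{r-1}$, its cohomology in degree $i+j$ is $H^i(A,B,C)$.

The refined space also fibres over $(N,p+1,q)$ superspace, with fibre $\mathbb P^{p|2}$. Expanding in the two odd fibre coordinates gives line bundles on $\mathbb P^p$ with entries
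$$(A+1;\ b+s),\qquad s=0,1,2, \tag{4}$$
and multiplicities $1,2,1$. These entries are distinct only if $s=0$ and $b=\min A$, or if $s=2$ and $b=\max A$. The cohomology is then one-dimensional, in degree $0$ or $p$, with entries $A^-+1$ or $A^++1$ respectively. There is no cancellation, since $\mathbb P^{p|2}$ is split. A one-dimensional representation of $GL(2|p+1)$ is a power of the Berezinian, so the Leray sequence is (3).

Thus a point of $B$ in the interior of $A$ kills all the cohomology. A point at an end of $A$ is *absorbed* if $p\ge2$. If $p=1$, it *splits* the diagram into two. The same holds for $C$. Each step lowers $r$ and there are at most two successive splittings, so we end with at most four reduced diagrams.

## 3 Harmonic cohomology

### 3.1 The main result

For any diagram put
$$d=\#\{a<b\}+\#\{b<c\}+\#\{a<c\},\qquad n=|A\cap C|, \tag{5}$$
where pairs are counted with $a\in A$, $b\in B$, $c\in C$. Let $v$ be the number of integers between the two intervals which do not belong to $B$, with $v=0$ if the intervals meet. We write $A>C$ if $\min A>\max C$, and similarly $A<C$.

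**Theorem 1.** *For a reduced diagram, $H^i=0$ unless $i=d-1$ or $i=d$. The group $H^{d-1}$ is finite-dimensional, and is non-zero precisely when $n\le2$, $v=0$ and $\min A<\max C$. The group $H^d$ is as follows.*

1. *If $n=0$, it is off-shell and has exactly one off-shell composition factor. It is irreducible if $A>C$. For $v\ge1$ its components have no constraints and no gauge invariances. For $v=0$ they obey differential constraints if $A>C$, and have gauge invariances if $A<C$.*
2. *If $n=1$, it is an irreducible massless multiplet which depends only on $B$, $A\cup C$ and $A\cap C$.*
3. *If $n\ge2$, it vanishes.*

The states of $H^d$ at non-zero momentum are given by (9) below. Diagrams which split are dealt with in section 3.6.

### 3.2 Plane waves

**Lemma.** *Let the diagram be reduced and let $k_{\alpha\dot\alpha}$ have rank $2-e$. If $e<n$, then $\mathcal V_k$ has no cohomology. If $e\ge n$, the lowest and highest degrees in which it has cohomology are $d-\epsilon$ and $d+n+\epsilon'$. Here $\epsilon=1$ if $e=2$, $v=0$ and $\min A<\max C$, while $\epsilon'=1$ if $e=2$, $v=0$ and $\max A>\min C$. In all other cases they are zero.*

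**(a) Factorisation.** Take $k$ diagonal. The two spinor components decouple, and each contributes a factor $\Lambda V\otimes\Lambda V^*$ to a general superfield. For a vanishing diagonal element, G-analyticity selects $\Lambda\mathcal N$, where
$$\mathcal N=\ker(V\to\mathcal A)\oplus\ker(V^*\to\mathcal C^*).$$

For a non-zero element, the $Q$'s and the $D$'s generate two Clifford algebras, and the factor is $\Sigma\otimes\Sigma$ with $\Sigma=\Lambda V\otimes(\det V)^{-1/2}$. On the second $\Sigma$ the constraints act as multiplication by $\mathcal C$ and contraction with $\mathcal A^*$. Their common kernel is
$$\mathcal T=\Lambda\mathcal B\otimes(\det\mathcal A)^{-1/2}(\det\mathcal B)^{-1/2}(\det\mathcal C)^{1/2}.$$
Hence
$$\mathcal V_k=(\Sigma\otimes\mathcal T)^{\otimes(2-e)}\otimes(\Lambda\mathcal N)^{\otimes e}\otimes E. \tag{6}$$

**(b) The lowest degree.** The supercharges belonging to the vanishing elements generate a Grassmann algebra $\Lambda$. Every non-zero $\Lambda$-module has a non-zero socle. A bounded complex $Z$ of such modules therefore has the same lowest cohomological degree as $R\mathrm{Hom}_\Lambda(\mathbb C,Z)$, and one is acyclic exactly when the other is.

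Take $Z=R\Gamma(F,\mathcal V_k)$ and discard the factors $\Sigma$. The Koszul complex of $(\Lambda\mathcal N)^{\otimes e}$ resolves a symmetric algebra, so $R\mathrm{Hom}_\Lambda(\mathbb C,Z)$ is
$$\bigoplus_j R\Gamma\Big(F,\ E\otimes\mathcal T^{\otimes(2-e)}\otimes \mathrm{Sym}^j\big(\mathbb C^e\otimes\mathcal A\ \oplus\ \mathbb C^e\otimes\mathcal C^*\big)\Big)[-j]. \tag{7}$$

The bundles in (7) are completely reducible. By the Pieri and Cauchy formulae, their entries are obtained as follows.

- Start from $A+e/2$, and raise the top $\min(e,p)$ entries by a partition $\sigma$.
- Start from $C-e/2$, and lower the bottom $\min(e,q)$ entries by a partition $\tau$.
- Replace $B$ by a set $B'$ in which each point has moved by at most $1-e/2$. The possible $B'$ do not depend on $\sigma$ or $\tau$.

We call the entries which may be raised or lowered *mobile*, and the other entries of $A+e/2$ and $C-e/2$ *fixed*. A term with distinct entries contributes in degree
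$$|\sigma|+|\tau|+\text{number of inversions}. \tag{8}$$

**(c) Removal of $B$.** Fix a $B'$ which avoids the fixed entries. This is automatic for $e\ge1$, and for $e=0$ the choice $B'=B$ is available.

Mark a cut just below the initial position of the lowest mobile entry of $A$, or just above $A$ if $e=0$. Because the diagram is reduced, a point of $B'$ lies above this cut if it comes from a point above $A$. Otherwise it lies below all of $A+e/2$. The same holds for $C$ with the directions reversed.

Each point of $B'$ passed by a mobile entry adds one to $|\sigma|+|\tau|$ and removes one inversion, so it has no effect on (8). We may therefore delete the sites of $B'$ from the lattice. Deleted sites lie between the two cuts only if they come from points between $A$ and $C$.

The terms are thus in bijection with those of a diagram with $B=\emptyset$ and the same $p,q,n,v$ and relative order of $A$ and $C$. Their degrees differ by the constant $\#\{a<b\}+\#\{b<c\}$, which is also the change in $d$. By (b), it is enough to find the lowest degree when $B=\emptyset$.

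**(d) The case $B=\emptyset$.** Now (6) is itself completely reducible. Let the *window* of $A$ be the $p+e$ sites from $\min A-e/2$ to $\max A+e/2$, and similarly for $C$. By the Cauchy formula, the constituents correspond to all choices of $p$ sites in the first window and $q$ in the second. Each window has $e$ unoccupied sites, or holes, and only disjoint choices contribute.

Suppose first that $n=0$. If $A>C$, the lowest degree is $0=d$. If $A<C$, the windows share $\max(e-v,0)$ sites. All $pq=d$ pairs are then inversions unless two sites are shared, that is unless $e=2$ and $v=0$. In that case exactly one inversion can be avoided.

Suppose next that $n\ge1$. The windows share $n+e$ sites, each of which must be a hole of at least one window. This requires $n\le e$. Let $p_-$ be the number of points of $A$ below $A\cap C$, and $q_+$ the number of points of $C$ above it. Then
$$d=p_-(n+q_+)+nq_++\tfrac12n(n-1).$$
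If all the holes are at shared sites, the least number of inversions is $d-\frac12n(n-1)$.

A hole can lie elsewhere only if $n=1$ and $e=2$, and then only one can. If it is a hole of $A$ below the shared sites, the minimum is $(p_--1)(1+q_+)+2q_+=d-1$. The same value is found for a hole of $C$ above them. In the other two positions the minimum is $d$. Since $p_-+q_+>0$ exactly when $\min A<\max C$, this establishes the lowest degree in every case.

**(e) The highest degree.** The duals of $\mathcal T$ and $\Lambda\mathcal N$ are obtained by tensoring these bundles with $\det\mathcal A\otimes(\det\mathcal C)^{-1}$. By (6), the Serre dual of $\mathcal V_k$ is therefore the plane-wave bundle of the diagram $(-A,-B,-C)$. If $d^\vee$ is the value of (5) for that diagram, then
$$d+d^\vee+n=pq+r(p+q)=\dim F .$$
The highest degree now follows from the lowest, and the lemma is proved.

### 3.3 Vanishing

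We first work away from the origin of momentum space.

- For $n=0$, the lemma shows that the only homology is $M_d$, and that it is locally free and non-zero.
- For $n=1$, the complex is exact off the null cone. Near a null momentum it reduces to a single map from degree $d+1$ to degree $d$. This map is generically invertible and hence injective. The only homology is again $M_d$, now supported on the cone.
- For $n\ge2$, the complex is exact.

All the remaining homology is therefore finite-dimensional.

Now take $k=0$. The complex $K$ vanishes if $n\ge3$, and otherwise extends from degree $d-\epsilon$ to degree $d+n+\epsilon'$. For $n=2$ it has length four, and the acyclicity lemma leaves only $M_{d-1}$. For $n\le1$, the part in degrees $\ge d$ has length at most two, so $M_i=0$ for $i>d$. Since $K$ is minimal, $M_{d-1}\ne0$ exactly when $\epsilon=1$. For $n=0$, the statements about constraints and gauge invariances express whether $K$ has terms in degrees $d+1$ and $d-1$.

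We note a further consequence for $n\le1$. The cokernel of $K_{d+1}\to K_d$ has projective dimension at most two, hence depth at least two, and it contains $M_d$. So $M_d$ has no non-zero finite-dimensional $S$-submodule. If $\min A\ge\max C$, then $M_d$ equals this cokernel. If $A>C$, it is moreover torsion-free, being locally free away from the origin.

### 3.4 Massive and massless states

Let $n\le1$, take $k$ of rank $2-e$ with $e=n$, and let $M'$ be a subquotient of $M_d$. For $e=0$ consider the fibre of $M'$ at $k$. For $e=1$ filter $M'$ by powers of $P^2$ and add the fibres of the successive quotients.

By supersymmetry, the result is $\Sigma^{\otimes(2-e)}$ times a representation of $GL(N)$ and of the reductive part of the stabiliser of $k$. We call this representation the *content* of $M'$. It is additive, and it is non-zero exactly when $k$ lies in the support.

We record weights as they appear on fields. The representation of $GL(N)$ with entries $\ell_1>\dots>\ell_N$ is written as $z^{\ell_1}\wedge\dots\wedge z^{\ell_N}$, with a character of the stabiliser as its coefficient. The content becomes an element $\Theta(M')$ of the $N$th exterior power of a space of Laurent polynomials in $z$.

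Let $t_\alpha,u_\alpha$ be the undotted and dotted spinor weights, so that $P$ has weights $t_\alpha u_\beta$. On the stabiliser, $t_\alpha u_\alpha=1$ for $\alpha\le2-e$. Put
$$f=\prod_{\alpha=1,2}(1+t_\alpha z)(1+u_\alpha z^{-1}),\qquad h=\prod_{\alpha\le2-e}\big((t_\alpha z)^{1/2}+(t_\alpha z)^{-1/2}\big),\qquad g=f/h .$$
The character of $\Sigma^{\otimes(2-e)}$ is $\prod_ih(z_i)$. The alternating sum of the characters of $\mathrm{Tor}^S_i(M',\mathbb C_k)$ is $(1-w)^e\prod_ih(z_i)\,\Theta(M')$, where $w=t_2u_2$ is the weight of $P^2$ when $e=1$.

Let $J$ be the set of the $p+q$ points of $\mathbb Z+e/2$ lying within a distance $e/2$ of $A\cup C$. Taking the Euler characteristic of (6) gives, up to sign and a monomial in $t,u$,
$$\Theta(M_d)=\bigwedge_{y\in J}z^y\ \wedge\ \bigwedge_{b\in B}z^b\,g(z). \tag{9}$$
For $e=0$ this is immediate. For $e=1$, the two ways of filling the two shared sites contribute with opposite signs and with weights in the ratio $w$, which supplies the factor $1-w$.

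We claim that exactly one composition factor of $M_d$ has non-zero content. Recall that a central character of $\mathfrak{gl}(4|N)$ determines the difference between the multisets of odd and even $\rho$-shifted entries [19]. For our bundle the odd entries are $A+1$, $B$ and $C-1$. Since the supergroup factors act by characters, the even entries are $\max A+1$, $\max A$, $\min C$ and $\min C-1$. The difference consists of $B$ together with points of $A\cup C$, taken with signs. As the diagram is reduced, every weight with this central character has all of $B$ among its odd entries.

The character of a composition factor $M'$ is a locally finite combination of characters of unconstrained super Minkowski superfields with this central character. The components of such a superfield are $\bigwedge_i z^{\ell_i}f$ times a Lorentz character, and they are annihilated by $z^bf\wedge$ for each $b\in B$. The Laurent polynomial $\mathrm{ch}\,M'\cdot\prod(1-t_\alpha u_\beta)$ therefore has the same property. Restricting it to the stabiliser gives the alternating sum of Tor characters above, so
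$$z^bg\wedge\Theta(M')=0\qquad(b\in B).$$

Every representation occurring in (9) has all of $J$ among its entries, and the content of $M'$ is part of that of $M_d$. Hence also $z^y\wedge\Theta(M')=0$ for $y\in J$. The $N$ factors in (9) are linearly independent, so $\Theta(M')=\kappa\,\Theta(M_d)$, where $\kappa$ is a rational function of $t,u$.

It remains to find a term of (9) whose coefficient is an irreducible character, for this forces $\kappa=0$ or $1$. Move the points of $B$ which lie above or below both intervals outwards as far as $g$ allows. For $e=1$ there are no other points, and the coefficient is a monomial. For $e=0$, consider the points between the intervals. Leave in place the run adjacent to the lower interval, if there is one, and lower the others by one. By Pieri's rule the coefficient is the character of $\mathrm{Sym}^s\mathbb C^2$ times a power of the determinant, where $s$ is the length of that run. This proves the claim.

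### 3.5 Irreducibility

Suppose that $\min A\ge\max C$. This covers $A>C$, as well as the diagrams with $n=1$ which we shall call *standard*. We first turn $H^d$ into a space of sections.

Let $b$ be the largest point of $B$, and suppose that it lies above $A$. The line bundles (4) then have cohomology only in degree $p$. By Serre duality on $\mathbb P^{p|2}$, they assemble into the $(b-\max A)$th symmetric power of a $(p+1|2)$-dimensional representation, twisted by a power of the Berezinian. This is also the space of sections of a line bundle on the dual projective superspace.

It follows that $H^d$ is the group $H^{d-p}$ of an irreducible bundle on the flag superspace in which the blocks $GL(2|p)$ and $GL(0|1)$ have been interchanged. The new fibre comes from the term $s=2$ in (4), so it is a Lorentz scalar of dimension $L+1$.

Repeat this for every point above $A$ and, by conjugation, for every point below $C$. The degree drops to zero. By (2), the final fibre consists of scalar conformal primaries of dimension $v+2$ if $n=0$, and of dimension $1$ if $n=1$.

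A section is determined by its Taylor series at one point. Hence $M_d$ is generated by this fibre, and any simple quotient of $M_d$ contains it. A scalar primary of dimension greater than one generates a free $S$-module, while one of dimension one generates a module whose support contains the null cone [20].

The simple quotient is therefore the unique factor with non-zero content. The kernel of the quotient map is torsion if $n=0$ and finite-dimensional if $n=1$. In either case it vanishes by section 3.3.

This proves Theorem 1, except for statement 2 for non-standard diagrams. That case is treated in section 4.

### 3.6 Diagrams which split

First use every absorption available to intervals of length at least two. Suppose that we are left with $A=\{a\}$, where $a$ lies in a run $[b_0,b_1]$ of $B$. Splitting, and then absorbing, gives
$$D^-=([b_0-1,a],\ B\setminus[b_0,a],\ C),\qquad D^+=([a,b_1+1],\ B\setminus[a,b_1],\ C).$$
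Compare (5) with the shifts in (3). In the grading of the original cohomology, the numbers $d$ of these two diagrams become
$$d^-=d+|C\cap[b_0,a]|,\qquad d^+=d+1-|C\cap[a+1,b_1+1]|. \tag{10}$$

There are three possibilities.

- If $B\cap C=\emptyset$, both diagrams are reduced, with $d^-=d$ and $d^+\in\{d,d+1\}$.
- If $C=\{c\}$ with $c\in[a+1,b_1]$, then $D^+$ is reduced and $D^-$ splits again. By (10) and its conjugate, all three pieces have degree $d$.
- If $C=\{c\}$ with $c$ elsewhere in $B$, the same formulae put the pieces of $D^-$ in degrees at most $d+1$, and those of $D^+$ in degrees at least $d+1$.

In each case no piece of $D^-$ has higher degree than a piece of $D^+$. A connecting map $H^i(D^+)\to H^{i+1}(D^-)$ can thus be non-zero only when its source is finite-dimensional.

We conclude that, for every bundle, *the infinite-dimensional composition factors of $H^i$ are exactly those of the reduced pieces of degree $i$*. They occupy at most three consecutive degrees.

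## 4 Massless supermultiplets

Let $n=1$, with $A\cap C=\{y\}$ and $A\cup C=[y_-,y_+]$. The standard diagram with these data is $([y,y_+],B,[y_-,y])$. Denote its irreducible module by $\mathcal W$. By section 3.4, any other diagram with the same data has just one infinite-dimensional composition factor. We now show that this factor is $\mathcal W$. Up to conjugation there are three cases.

**1. $A=\{y\}$, $C=[y_-,y_+]$, with $y_-<y<y_+$.** Consider $(\{y\},\,B\cup[y,y_+-1],\,[y_-,y])$. Absorbing into $C$ gives the diagram in question. Splitting $A$ instead gives the standard diagram and a reduced diagram with $n=2$, whose cohomology is finite-dimensional. The claim follows from (3).

**2. $A=[y_-,y]$, $C=[y,y_+]$, with $y_-<y<y_+$.** Consider $(\{y\},\,B\cup[y_-+1,y],\,[y,y_+])$. Absorbing into $C$ gives case 1. Splitting $A$ gives the diagram in question and a reduced diagram with $n=2$.

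**3. $A=\{y\}$, $C=[y,y_+]$, with $y<y_+$.** Consider $(\{y\},\,B\cup[y,y_+-1],\,\{y\})$. Let $b_0$ be the lowest point of the run containing $y$, and put
$$B''=(B\setminus[b_0,y-1])\cup[y+1,y_+-1].$$
Splitting $A$ shows, by section 3.6, that $\mathcal W$ is a composition factor. Splitting $C$ gives the diagram in question together with the standard diagram $(\{y\},B'',[b_0-1,y])$.

The module of the latter is not $\mathcal W$. Indeed, every term in the content of $\mathcal W$ has the entry $y_++\frac12$. The other module has a term without this entry, obtained in (9) by raising $[y+1,y_+-1]$ by $\frac12$ and moving the rest of $B''$ outwards by $\frac32$. So $\mathcal W$ occurs in the diagram in question.

In all three cases $M_d$ has no finite-dimensional submodule. It therefore contains $\mathcal W$, with a finite-dimensional quotient. Since $\mathcal W$ has depth at least two, $\mathrm{Ext}^1_S(M_d/\mathcal W,\mathcal W)=0$. The quotient is then an $S$-submodule of $M_d$, and so it vanishes. This completes the proof of Theorem 1.

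For $B=\emptyset$ the standard diagram describes the field strength superfield $W^{(j)}$ of [4,5], with $j=y_+-y+1$ antisymmetric indices. One consequence is that all these multiplets live on a single superspace. If $\mathcal O(L)$ is the line bundle of dilation weight $L$ on $(N,1,N-1)$ superspace, then
$$H^{j-1}\big(\mathcal O(2-j)\big)\cong W^{(j)},\qquad j=1,\dots,N-1. \tag{11}$$

For $B\ne\emptyset$ the multiplet $\mathcal W$ is not unitary. To see this, take $e=2$ in (7) for the standard diagram and place the mobile entries on the first available sites. This term has degree $d$. Only the top entry of $A$ and the bottom entry of $C$ move, each across a run of $B$, so $|\sigma|+|\tau|\le r$. The term gives a component field of dimension
$$L+\tfrac12(|\sigma|+|\tau|)\ \le\ 1-\tfrac r2 ,$$
which violates the unitarity bound [20].

## 5 Short representations

Now let $\lambda$ be dominant, with $L\ge1$. The set $B$ meets $A$ exactly when $a_p=0$, and absorption is then the passage to a more efficient realisation in the sense of [5]. The most efficient realisation is reduced, with $\min A\ge\max C$ and $d=0$.

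It follows that $H^0$ is the irreducible series C multiplet with labels $a_i$, as stated in [5,7]. The new information is that its various realisations need not agree in higher degrees.

- If $p=1$ and $a_1=0$, then $H^1$ has as a composition factor the series C multiplet with $a_2$ increased by one.
- If $q=1$ and $a_{N-1}=0$, then $H^1$ has as a composition factor the multiplet with $a_{N-2}$ increased by one.
- If both conditions hold, $H^2$ is the multiplet with both increments.

There is no other higher cohomology. This follows from (3), because $A^+$ corresponds to the dominant weight $\lambda+(1,1,0,\dots,0)$ and all the connecting maps vanish for reasons of degree. For example, the $N=4$ Maxwell multiplet on $(4,1,1)$ superspace is accompanied by two supercurrent multiplets in $H^1$, and by the multiplet with labels $[0,3,0]$ in $H^2$.

The following examples show how familiar objects fit into the general result.

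**1. $(N,p,q)=(2,1,1)$.** The weights $L=1$ and $L=2$ give the hypermultiplet and the linear multiplet. For $L=0$ we have $A<C$, $v=0$ and $d=1$. Then $H^1$ is the off-shell vector multiplet and $H^0$ consists of constants. The vector multiplet has its on-shell fields as a submodule, so irreducibility can fail when $A<C$.

**2. $(4,2,2)$.** For $L\ge1$ there is only $H^0$, and for $L=0$ there are only constants. For $L=-1$ the Maxwell multiplet reappears as $H^3$. For $L\le-2$ there is an off-shell multiplet in $H^4$. It has gauge invariances only when $L=-2$, which is the conformal supergravity prepotential of [4].

**3. The trivial bundle with $p=q=1$.** For $N=3$ the infinite-dimensional factors are $W^{(1)}$ and $W^{(2)}$, both in $H^1$. For $N=4$ they are two copies of $W^{(2)}$ in $H^1$ and the supercurrent in $H^2$.

Finally, suppose that $q=0$ and $p\ge1$, so that the dilation weight is an independent parameter. The proposition and the lemma hold with $C=\emptyset$ and $n=\epsilon=\epsilon'=0$; after step (c) the internal manifold is a point. A reduced diagram therefore has cohomology only in degree $d$, and its components have no constraints or gauge invariances. A diagram which splits contributes in two adjacent degrees. The case $p=0$ is the conjugate one.

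## 6 Actions

Let $\dim F=2m+1$, and let $\Phi$ be a G-analytic $(0,m)$-form with values in $E$. If $E\cong E^*\otimes\mathrm{Ber}$, where $\mathrm{Ber}$ is the Berezinian bundle of analytic superspace, we can form
$$I=\int\langle\Phi,\bar\partial\Phi\rangle . \tag{12}$$
We include a flavour doublet with an antisymmetric pairing when the signs require it.

The superconformal algebra acts by holomorphic operators which commute with $\bar\partial$. The integrand is a $\mathrm{Ber}$-valued top form and so varies by a total derivative. The action is thus invariant off shell, and its solutions modulo gauge transformations form $H^m$.

**Theorem 2.** *Suppose that $p,q\ge1$ and that (12) has a non-zero spectrum of infinite-dimensional multiplets. Then these multiplets are massless. Up to conjugation, they are unitary in exactly the following cases.*

1. *$N$ is even, and the diagram reduces by absorption to that of $\mathcal O(2-N/2)$ on $(N,1,N-1)$ superspace. The spectrum is $W^{(N/2)}$.*
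2. *$N=3$, $p=q=1$ and $E$ is trivial. The spectrum is $W^{(1)}$ together with $W^{(2)}$.*

To prove this, note that $\mathrm{Ber}$ restricts on $F$ to $K_F\otimes(\det\mathcal A)^2\otimes(\det\mathcal C)^{-2}$, where $K_F$ is the canonical bundle. Hence $E^*\otimes\mathrm{Ber}$ has diagram $(-A,-B,-C)$, and $A,B,C$ must be symmetric about a common centre. In particular $p+q$ is even. Since $\dim F=pq+r(p+q)$ is odd, both $p$ and $q$ are odd, and the centre can be taken to be $0\in A\cap C$.

If $p,q\ge3$, then $n\ge3$. Absorption cannot lower $n$, so there is no cohomology. We may therefore take $A=\{0\}$.

If $0\notin B$, the diagram either has no cohomology or reduces to a symmetric diagram $(\{0\},\tilde B,[-c,c])$. This has $n=1$, and by section 4 it is unitary exactly when $\tilde B=\emptyset$. That is case 1, with $N=2c+2$.

If $0\in B$, the cohomology vanishes unless $q=1$. The diagram then splits into two massless pieces of the same degree. Their middle sets are empty only if $B=\{0\}$, which is case 2.

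In all these cases the massless multiplets lie in a single degree $D$, and the null plane waves have cohomology in degrees $D$ and $D+1$. Serre duality gives $2D+1=\dim F$, so $D=m$. This completes the proof.

Harmonic conjugation, which is used to impose reality conditions, preserves the superspace only if $p=q$. Under this restriction the list contains just the hypermultiplet action [2] and the linearised $N=3$ action [3]. For no $N\ge4$, and for no choice of charges or of $GL(r)$ representation, do these two actions have a unitary analogue within this class of bundles.

For $p\ne q$ there is one family, whose $N=4$ member has a non-linear completion. The Berezinian of $(4,1,3)$ superspace is trivial and $F=\mathbb{CP}^3$. A Lie-algebra valued G-analytic $(0,1)$-form therefore has the superconformal action
$$I=\int d^4x\,d^6\theta\,d^2\bar\theta\int_{\mathbb{CP}^3}\mathrm{tr}\Big(\Phi\wedge\bar\partial\Phi+\tfrac23\,\Phi\wedge\Phi\wedge\Phi\Big), \tag{13}$$
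where the invariant Berezinian supplies the $(3,0)$ part of the measure. By (11), the linearised spectrum is one $N=4$ vector multiplet for each generator of the gauge group.

The field equation says that $\bar\partial+\Phi$ is flat. For solutions which are holomorphically trivial on each $\mathbb{CP}^3$, we can gauge $\Phi$ away at the cost of introducing spinor connections, as in [3,8]. These are holomorphic sections of $\mathcal A$ and $\mathcal C^*$, and so are linear in the harmonics. Flatness along the G-analytic directions then reads
$$F_{\alpha i\,\beta j}=\varepsilon_{\alpha\beta}W_{ij},\qquad F_{\alpha i\,\dot\beta}{}^{j}=0,\qquad F^{\,i\,j}_{\dot\alpha\dot\beta}=0 .$$
The trace part of the second equation defines the vector connection. The last equation holds in full because $\mathcal C$ has rank greater than one.

These are the constraints of $N=4$ self-dual Yang–Mills theory [21]. Its known Chern–Simons actions use Lorentz harmonics or twistors [22,23]. In (13) the harmonics belong to the internal symmetry group instead, as they do for $N=3$.

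## References

[1] V.K. Dobrev and V.B. Petkova, Phys. Lett. B162 (1985) 127.

[2] A. Galperin, E. Ivanov, S. Kalitzin, V. Ogievetsky and E. Sokatchev, Class. Quant. Grav. 1 (1984) 469.

[3] A. Galperin, E. Ivanov, S. Kalitzin, V. Ogievetsky and E. Sokatchev, Class. Quant. Grav. 2 (1985) 155.

[4] G.G. Hartwell and P.S. Howe, *(N,p,q) harmonic superspace*, hep-th/9412147.

[5] P. Heslop and P.S. Howe, *On harmonic superspaces and superconformal fields in four dimensions*, hep-th/0005135.

[6] S. Ferrara and E. Sokatchev, *Superconformal interpretation of BPS states in AdS geometries*, hep-th/0005151.

[7] P.J. Heslop, *Superfield representations of superconformal groups*, hep-th/0108235.

[8] A.A. Rosly and A.S. Schwarz, Commun. Math. Phys. 105 (1986) 645.

[9] B.U.W. Schwab and C. Vergu, *Twistors, harmonics and holomorphic Chern–Simons*, arXiv:1301.1536.

[10] R. Bott, Ann. Math. 66 (1957) 203.

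[11] I. Penkov and V. Serganova, Ann. Inst. Fourier 39 (1989) 845.

[12] C. Gruson and V. Serganova, Proc. London Math. Soc. 101 (2010) 852.

[13] K. Coulembier, *Bott–Borel–Weil theory, BGG reciprocity and twisting functors for Lie superalgebras*, arXiv:1404.1416.

[14] S.V Sam and A. Snowden, *Cohomology of flag supervarieties and resolutions of determinantal ideals*, arXiv:2108.00504; S.V Sam, *Borel–Weil factorization for super Grassmannians*, arXiv:2407.05167.

[15] J. Brundan, J. Amer. Math. Soc. 16 (2003) 185.

[16] R. Eager, F. Hahner, I. Saberi and B.R. Williams, *Perspectives on the pure spinor superfield formalism*, arXiv:2111.01162; F. Hahner, S. Noja, I. Saberi and J. Walcher, *Six-dimensional supermultiplets from bundles on projective spaces*, arXiv:2206.08388.

[17] V.P. Palamodov, *Linear Differential Operators with Constant Coefficients*, Springer, 1970.

[18] C. Peskine and L. Szpiro, Publ. Math. IHÉS 42 (1973) 47.

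[19] S.-J. Cheng and W. Wang, *Dualities and Representations of Lie Superalgebras*, AMS, 2012, chapter 2.

[20] G. Mack, Commun. Math. Phys. 55 (1977) 1.

[21] W. Siegel, Phys. Rev. D46 (1992) R3235.

[22] E. Sokatchev, *An action for N=4 supersymmetric self-dual Yang–Mills theory*, hep-th/9509099.

[23] E. Witten, *Perturbative gauge theory as a string theory in twistor space*, hep-th/0312171.
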